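\documentclass[12pt,oneside]{amsbook}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\C{{\mathbf C}}\def\R{{\mathbf R}}\def\Z{{\mathbf Z}}\def\Q{{\mathbf Q}}\def\F{{\mathbf F}}
\def\V{{\mathbb V}}\def\G{{\mathcal G}}\def\M{{\mathcal M}}
\def\x{{\mathbf x}}\def\y{{\mathbf y}}\def\e{{\mathbf e}}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}\def\fc{{\mathfrak c}}\def\fd{{\mathfrak d}}
\def\fj{{\mathfrak j}}\def\fm{{\mathfrak m}}\def\fp{{\mathfrak p}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\den}{den}\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

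\begin{document}
\title{The complete Fourier expansion of a modular form of weight $\frac12$ on $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leslie and Pollack constructed modular forms of weight $\frac12$ on the double covers of $F_4$ and $G_2$, and computed the Fourier coefficients of the second at monic binary cubic forms. We compute all the Fourier coefficients of both. On $F_4$ they are the values of a Siegel theta function at its cusps. On $G_2$ they are finite sums of quadratic Gauss sums, which we express through narrow class groups of cubic orders. In particular, the relation with $2$-torsion in the narrow class group holds for every totally real cubic field, monogenic or not.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\chapter{Introduction}

\section{Main result}
Two theorems of Gauss are the model for our main result. Put $e(z)=e^{2\pi iz}$ and $\vartheta(z)=\sum_{n\in\Z}e(n^2z)$. The first theorem expresses the Fourier coefficients $r_3(n)$ of $\vartheta^3$ through imaginary quadratic class numbers. The second evaluates the sums that describe $\vartheta$ near a cusp: for $d>0$,
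\[\frac1{\sqrt d}\sum_{x\bmod d}e(x^2/d)=1,\ 0,\ i,\ 1+i\quad\text{according as}\quad d\equiv1,\ 2,\ 3,\ 0\pmod 4.\]

Leslie and Pollack \cite{LP} found an analogue of the first theorem. They constructed a modular form $\Theta_{G_2}$ of weight $\frac12$ on $G_2$, with Fourier coefficients $a_{\Theta_{G_2}}(f)\in\C/\{\pm1\}$ indexed by integral binary cubic forms
\[f(u,v)=au^3+bu^2v+cuv^2+dv^3.\]
Suppose the cubic ring of $f$ is the maximal order of a totally real field. Assuming that $d=1$, they proved that $a_{\Theta_{G_2}}(f)$ is $\pm24$ times the number of narrow ideal classes whose square is the class of the inverse different. The assumption confines their theorem to monogenic rings. We remove it, and a factor like the one in the second theorem of Gauss appears. (The construction of $\Theta_{G_2}$ involves a choice, which we fix in Theorem \ref{thm:introF4}.)

\begin{theorem}\label{thm:main}
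Let $f$ be any integral binary cubic form whose ring $R$ is the maximal order of a totally real cubic field $E$. Put $\eta=-1$ if $\disc(f)\equiv4\pmod 8$ and $\eta=1$ otherwise, and let
\[w(f)=1,\ 0,\ i,\ 1+\eta\, i^{c}\quad\text{according as}\quad d\equiv1,\ 2,\ 3,\ 0\pmod 4.\]
\begin{enumerate}
\item If the class of $\fd_R^{-1}$ in the narrow class group $\Cl_E^+$ is not a square, then $a_{\Theta_{G_2}}(f)=0$.
\item If it is a square, then $a_{\Theta_{G_2}}(f)=\pm24\,w(f)\,|\Cl_E^+[2]|$.
\end{enumerate}
\end{theorem}

When $4\mid d$, maximality forces $c$ to be odd, so $w(f)=1\pm i$. Every totally real cubic field has a form with $w(f)\ne0$. Indeed, either $f$ takes an odd value at a primitive vector, or $f\equiv uv(u+v)\pmod2$. In the second case Hensel's lemma gives a primitive vector at which $f$ is divisible by $4$.

\section{Extended introduction}
Theorem \ref{thm:main} is a special case of a formula for all the Fourier coefficients, which we now describe.

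\subsection{The minimal modular form}
The form $\Theta_{G_2}$ is the restriction of a form $\Theta_{F_4}$ in the automorphic minimal representation of the double cover of $F_4$, studied by Loke--Savin \cite{LS} and Ginzburg \cite{Gi}. The Fourier coefficients of $\Theta_{F_4}$ are supported on the rank one vectors $\omega$ in a lattice $W(\Z)$. Such a vector determines a zero-dimensional cusp of the Siegel upper half space of degree three. It also normalizes, up to sign, the value at that cusp of
\[\theta(Z)=\sum_{x\in\Z^3}e(x^tZx/4).\]
The \emph{content} of $\omega$ is the largest integer dividing it in $W(\Z)$.

\begin{theorem}\label{thm:introF4}
The form $\Theta_{F_4}$ of \cite{LP} can be chosen so that its constant term is given by $\theta$, and its coefficient at a rank one $\omega\in W(\Z)$ is the value of $\theta$ at $\omega$ if the content of $\omega$ is a square, and zero otherwise.
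\end{theorem}

The precise statement is Theorem \ref{thm:F4}, and we make this choice throughout. Any other choice allowed in \cite{LP} replaces each coefficient $A$ by $c_+A+c_-\overline A$, for constants with $c_++c_-=\pm1$. This does not affect the case $d\equiv1\pmod4$ of Theorem \ref{thm:main}.

The integral weight counterpart of Theorem \ref{thm:introF4} is the expansion of the minimal modular form on $E_8$, whose constant term involves Kim's singular form; see Gan \cite{Gan} and Pollack \cite{P2}. Our proof compares the constant terms along two maximal parabolic subgroups. That these belong to theta representations of the Levi factors is familiar from \cite{Gi} and \cite[\S4.4]{LP}. We identify them as specific classical theta series, and this determines every sign.

\subsection{The coefficients on $G_2$}
For a rational symmetric $3\times3$ matrix $T$, let $\Lambda_T=\{x\in\Z^3:Tx\in\Z^3\}$, and put
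\[\den(T)=[\Z^3:\Lambda_T],\qquad \G(T)=\frac1{\den(T)}\sum_{x\in\Z^3/\Lambda_T}e(x^tTx).\]

\begin{theorem}\label{thm:all}
For every integral binary cubic form $f$ with $d\neq0$,
\[a_{\Theta_{G_2}}(f)=\pm\sqrt d\,\sum_T\G(T).\]
The sum is over the finitely many rational symmetric $T$ such that $d\det(uT+v)=f(u,v)$ and $|d|/\den(T)$ is the square of an integer. For every nonzero $f$, the coefficients at $f(u,v)$ and $f(u+4v,v)$ agree, which settles the case $d=0$. The constant term of $\Theta_{G_2}$ is given by $\sum_{n\ge0}r_3(n)e(nz/4)$.
\end{theorem}

Thus the series $\vartheta^3$, which motivates the construction in \cite{LP}, is itself the constant term.

\subsection{Arbitrary orders}
Suppose $\disc(f)>0$ and $d\ne0$. Let $E=\Q[t]/(f(1,-t))$, a totally real \'etale algebra. Let $\tau$ be the image of $t$, and $R\subset E$ the ring of $f$.

For an order $S$ of $E$, write $\fd_S^{-1}$ for its trace dual and $\Cl_S^+$ for the group of invertible ideals modulo totally positive principal ideals. An \emph{$S$-pair} $(I,\mu)$ consists of an invertible $S$-ideal $I$ and a totally positive $\mu\in E^\times$ with $\mu I^2=\fd_S^{-1}$. Put
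\[\fa_S=\{x\in S:\tau x\in S\},\qquad \G(I,\mu)=\frac1{[S:\fa_S]}\sum_{x\in I/\fa_SI}e(\tr(\mu\tau x^2)).\]
These are the Gauss sums of Hecke \cite[Chapter VIII]{He}, formed for an order.

If $S'$ is an \'etale quadratic $S$-algebra, let $(S'/\fm)$ be $1$ or $-1$ according as the maximal ideal $\fm$ splits or not in $S'$. Put $(S'/\fa_S)=\prod_\fm(S'/\fm)^{\ell_\fm}$, where $\ell_\fm$ is the length of $(S/\fa_S)_\fm$. Call an order $S\supseteq R$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\fd_S^{-1}$ is invertible and its class in $\Cl_S^+$ is a square;
\item[(b)] the integer $|d|/[S:\fa_S]$ is a square;
\item[(c)] $(S'/\fa_S)=1$ for every totally real \'etale quadratic $S$-algebra $S'$.
\end{enumerate}

\begin{theorem}\label{thm:orders}
With this notation,
\[a_{\Theta_{G_2}}(f)=\pm\frac{48\sqrt d}{|\mu_2(E)|}\sum_{S\ \mathrm{admissible}}\G_S\,|\Cl_S^+[2]|.\]
Here $\G_S=\G(I,\mu)$ for any $S$-pair, unless there are two $S$-pairs for which $E(\sqrt{\mu\mu'})/E$ is ramified. In that case, which occurs only if $S$ is not maximal at $2$, one has $\G_S=\frac12(\G(I,\mu)+\G(I',\mu'))$ for any two such pairs.
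\end{theorem}

For $d=1$ and $E$ a field, \cite{LP} gives the coefficient as $\pm24|Q_R|$, where $Q_R$ is a set of balanced pairs defined following Swaminathan \cite{Sw}. That unsigned count does not extend to all forms, even with $d\equiv1\pmod4$. In Section \ref{sec:table} we give a form for which $Q_R$ is nonempty and the coefficient vanishes.

\chapter{Group theory}
This chapter fixes notation, following \cite[Chapter 2]{LP} and \cite{P1}. We cite \cite{LP} by the chapters and sections of its arXiv version.

\section{Two parabolic subgroups}
Let $\widetilde F_4$ be the connected double cover of the split group $F_4(\R)$. A tilde denotes an inverse image in $\widetilde F_4$, and unipotent subgroups are identified with their canonical lifts. The simple roots are $\alpha_1,\dots,\alpha_4$, with $\alpha_1,\alpha_2$ long. Let $\iota$ be the Cartan involution used in \cite{LP}, and $\mathfrak k\oplus\fp$ the complexified Cartan decomposition. The maximal compact subgroup $\widetilde K$ is the product of $\mathrm{SU}(2)$ and a compact symplectic group. Accordingly $\fp=\V_2\otimes W'$, where $\V_2$ is the standard representation of $\mathrm{SU}(2)$.

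Let $P=HN$ be the Heisenberg parabolic. Here $H\simeq\mathrm{GSp}_6$, with similitude $\nu$, and $N$ has one-dimensional center $N_0$. Let $J$ be the space of symmetric $3\times3$ matrices, $J_0$ the lattice of integral ones, and $X^\#$ the adjugate of $X$. Then $N/N_0$ is the symplectic space $W=\Q\oplus J\oplus J\oplus\Q$, with lattice $W(\Z)=\Z\oplus J_0\oplus J_0\oplus\Z$. The image of $x_{\alpha_1}(u)$ is $(u,0,0,0)$. The vector $\omega_0=(0,0,0,1)$ satisfies $\langle\omega_0,(a,b,c,d)\rangle=-a$.

The identity component $H^+$ of $H(\R)$ acts on the Siegel upper half space $\mathcal H$, with a factor of automorphy $j$ which equals $\det(CZ+D)$ on $\sm{A&B\\C&D}\in\Sp_6(\R)$. On $\widetilde H^+$ it has a continuous genuine square root $j_{1/2}$, again a factor of automorphy. There is a basis $\x,\y$ of $\V_2$ on which $k\in\widetilde K\cap\widetilde{\Sp}_6(\R)$ acts by $j_{1/2}(k,i)$ and $j_{1/2}(k,i)^{-1}$ \cite[\S2.3]{LP}.

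Let $Q=LU_Q$ be the maximal parabolic attached to $\alpha_2$. The group $L$ contains the $\SL_2$ of the root $\alpha_1$. The group $U_Q$ is generated by the Siegel unipotent radical of $H$ and the root subgroups of $N$ other than that of $\alpha_1$. For $s>0$, let $t_s$ be the lift of $h_{\alpha_1}(\sqrt s)$ to the identity component of the covering torus. It lies in both $\widetilde{\SL}_2(\R)$ and $\widetilde H^+$, and
\begin{equation}\label{eq:ts}\nu(t_s)=j_{1/2}(t_s,Z)=\sqrt s.\end{equation}

\section{Rank one vectors}
For $\omega=(a,b,c,d)\in W$ put
\[p_\omega(Z)=a\det Z+\tr(bZ^\#)+\tr(cZ)+d.\]
For $\gamma\in\Sp_6(\R)$ one has $p_{\gamma^{-1}\omega}(Z)=j(\gamma,Z)p_\omega(\gamma Z)$. The rational vectors of rank one form the orbit of $\omega_0$ under $\Sp_6(\Q)$.

\begin{lemma}\label{lem:rank1}
The primitive rank one vectors of $W(\Z)$ are the $\gamma^{-1}\omega_0$ with $\gamma\in\Sp_6(\Z)$. The rank one vectors of $W(\Z)$ with last coordinate $d\ne0$ are the vectors $d(\det T,T^\#,T,1)$ with $T\in J(\Q)$ and $\den(T)\mid d$. Such a vector has content $|d|/\den(T)$, and $p_\omega(Z)=d\det(1+TZ)$.
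\end{lemma}
\begin{proof}
The stabilizer of the line $\Q\omega_0$ is the Siegel parabolic. The group $\Sp_6(\Z)$ is transitive on rational Lagrangians, preserves $W(\Z)$, and contains $-1$. This gives the first statement. For the rest, write $\det(CZ+D)=\det D\det(1+TZ)$ with $T=D^{-1}C$. Up to sign, the coordinates of $(\det T,T^\#,T,1)$ are the minors of $T$. By the Smith normal form, their least common denominator is $\den(T)$.
\end{proof}

\section{The level}
Let $\Gamma\subset\widetilde F_4$ be the image of the congruence subgroup $\Gamma_{F_4}(4)$ under the splitting of \cite[\S2.7]{LP}. As shown there, $\Gamma$ contains $x_\alpha(1)$ and $x_{-\alpha}(4)$ for every root $\alpha$ of $N$. Inside $\widetilde{\Sp}_6(\R)$ it contains $\sm{1&4X\\0&1}$ and $\sm{1&0\\X&1}$ for $X\in J_0$, and the elementary matrices of the subgroup $\SL_3(\Z)$ of the Siegel Levi.

\begin{lemma}\label{lem:level}
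For every $\gamma\in\widetilde{\Sp}_6(\Z)$, the group $\gamma\Gamma\gamma^{-1}$ contains $x_{\alpha_1}(1)$ and $x_{-\alpha_1}(4)$.
\end{lemma}
\begin{proof}
Let $\alpha$ run over the roots of $N$. The commutator relations hold in $\widetilde F_4$. They show that the group generated by the $x_\alpha(1)$, and the group generated by the $x_{-\alpha}(4)$, are each normalized by $x_\beta(\pm1)$ for every root $\beta$ of $H$. The images of these last elements generate $\Sp_6(\Z)$.
\end{proof}

\chapter{Modular forms}
Here we state the expansion of $\Theta_{F_4}$ and deduce Theorem \ref{thm:all} from it. The expansion itself is proved in Chapter \ref{ch:const}.

\section{Fourier expansions}
A modular form of weight $\frac12$ and level $\Gamma$ is a smooth function $\varphi:\Gamma\backslash\widetilde F_4\to\V_2$ of moderate growth, with $\varphi(gk)=k^{-1}\varphi(g)$ for $k\in\widetilde K$, which is killed by the operator $D_{1/2}$ of \cite[\S3.1]{LP}. In this weight, the projection defining $D_{1/2}$ is the contraction $\V_2\otimes\fp^\vee\to(W')^\vee$. So if $\varphi=\varphi_1\e_1+\varphi_2\e_2$ in any basis of $\V_2$, the equation $D_{1/2}\varphi=0$ reads
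\begin{equation}\label{eq:schmid}(\e_1\otimes w)\varphi_1+(\e_2\otimes w)\varphi_2=0\qquad(w\in W').\end{equation}

Let $\omega$ have rank one, and let $\phi$ be a holomorphic square root of $p_\omega$ on $\mathcal H$. The generalized Whittaker function $\mathbf W_\phi$ transforms under $N(\R)$ by $e(\langle\omega,\cdot\rangle)$, and for $h\in\widetilde H^+$
\begin{equation}\label{eq:whit}
\mathbf W_\phi(h)=\frac{\nu(h)^{3/2}}{2i}\,e^{-2\pi|\beta|^2}\left(\beta^{-1}\x-\overline\beta^{\,-1}\y\right),\qquad\beta=j_{1/2}(h,i)\phi(h\cdot i).
\end{equation}
This is the formula at the end of \cite[\S3.2]{LP}, with $\alpha_{2\pi\omega}=i\sqrt{2\pi}\beta$.

Each vector in the finite part of the automorphic minimal representation gives a modular form of weight $\frac12$ on $\widetilde F_4$ \cite[\S4.2]{LP}. Let $\M$ be the space of forms that come from vectors fixed by the compact open subgroup $K^*=K'_R(4)\prod_{p>2}K_p^*$ of \cite[\S\S2.5, 2.7]{LP}. We use the following results.

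\begin{theorem}[{\cite[\S\S3.2--3.4, 4.5]{LP}}]\label{thm:LP}
Every $\Theta\in\M$ has level $\Gamma$ and an expansion
\[\Theta_{N_0}=\Theta_N+\sum_{\omega\in W(\Z)\text{ of rank one}}a_\Theta(\phi)\mathbf W_\phi,\]
where $\phi$ is either square root of $p_\omega$ and $a_\Theta(-\phi)=-a_\Theta(\phi)$. Some $\Theta\in\M$ has $a_\Theta(1)\ne0$. The restriction of $\Theta$ to $\widetilde G_2$ is a modular form of weight $\frac12$. Its coefficient at $f\neq0$ is $\pm\sum a_\Theta(\phi)$, summed over the $\omega$ with $p_\omega(z1_3)=f(z,1)$, with the $\phi$ chosen so that all the functions $\phi(z1_3)$ agree.
\end{theorem}

In \cite{LP}, $\Theta_{F_4}$ is any element of $\M$ with $a_\Theta(1)=\pm1$.

\section{The minimal modular form}
Given $\omega$ and $\phi$, choose $\gamma\in\Sp_6(\Z)$ with $j(\gamma,Z)$ proportional to $p_\omega(Z)$. As a function of $\gamma Z$, the product $\phi(Z)\theta(Z)$ is a Siegel modular form. Its constant Fourier coefficient
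\[\kappa(\phi)=\lim_{\operatorname{Im}(\gamma Z)\to\infty}\phi(Z)\theta(Z)\]
does not depend on $\gamma$. This is the value of $\theta$ at $\omega$. For $h\in\widetilde H^+$ put $\theta^*(h)=j_{1/2}(h,i)^{-1}\theta(h\cdot i)$.

\begin{theorem}\label{thm:F4}
For each $\Theta\in\M$ there are $c_+,c_-\in\C$ with the following properties.
\begin{enumerate}
\item On $\widetilde H^+$ one has $\Theta_N=\frac1{2i}\nu^{3/2}\big(c_+\theta^*\x-c_-\overline{\theta^*}\y\big)$.
\item Let $\omega\in W(\Z)$ have rank one. If its content is a square, then $a_\Theta(\phi)=c_+\kappa(\phi)+c_-\overline{\kappa(\phi)}$. Otherwise $a_\Theta(\phi)=0$.
\end{enumerate}
Every pair $(c_+,c_-)\in\C^2$ occurs.
\end{theorem}

Since $\kappa(1)=1$, the normalization of \cite{LP} is $c_++c_-=\pm1$. We take $\Theta_{F_4}$ to have $(c_+,c_-)=(1,0)$.

\section{Pullback to $G_2$}
For $T\in J(\R)$, let $\phi_T(Z)$ be the square root of $\det(1+TZ)$ that is jointly continuous in $(T,Z)$ and equals $1$ for $T=0$. The following computation is classical.

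\begin{lemma}\label{lem:cusp}
If $T\in J(\Q)$, then $\kappa(\phi_T)=\G(T)$.
\end{lemma}
\begin{proof}
Let $\gamma\in\Sp_6(\Z)$ have bottom row $(DT,D)$, and put $Z=-(T+i\epsilon)^{-1}$ with $\epsilon>0$. Then $\operatorname{Im}(\gamma Z)=\epsilon^{-1}(DD^t)^{-1}$, which tends to infinity as $\epsilon\to0$. Also $1+TZ=\epsilon Z/i$. Hence $\phi_T(Z)=\epsilon^{3/2}\det(Z/i)^{1/2}$, since both sides are continuous in $T$ and agree at $T=0$. By Poisson summation,
\[\theta(Z)=\det(Z/2i)^{-1/2}\sum_xe(-x^tZ^{-1}x).\]
Therefore
\[\phi_T(Z)\theta(Z)=(2\epsilon)^{3/2}\sum_{x\in\Z^3}e(x^tTx)e^{-2\pi\epsilon x^tx}.\]
As $\epsilon\to0$, this tends to the mean value $\G(T)$ of the periodic function $e(x^tTx)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Lemma \ref{lem:rank1}, the rank one $\omega\in W(\Z)$ with $p_\omega(z1_3)=f(z,1)$ correspond to the elements of
\[Q_f=\{T\in J(\Q):\ d\det(uT+v)=f(u,v),\ \den(T)\mid d\}.\]
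This set is finite, because $dT$ is integral and $\tr(T^2)$ is fixed. Fix $\sqrt d$ and take $\phi=\sqrt d\,\phi_T$. As in \cite[\S3.4]{LP}, the functions $\phi_T(z1_3)$ agree, since the elements of $Q_f$ are conjugate under the connected group $\SO_3(\R)$. The formula now follows from Theorems \ref{thm:LP} and \ref{thm:F4} and Lemma \ref{lem:cusp}.

The translation $Z\mapsto Z+4\cdot1_3$ fixes $\theta$ and permutes the $p_\omega$, preserving rank and content. This gives the second assertion. Finally, $p_\omega$ has no zero on $\mathcal H$ when $\omega$ has rank one, so no such $\omega$ contributes to $f=0$. The constant term of $\Theta_{G_2}$ is therefore the restriction of $\Theta_N$, and $\theta(z1_3)=\vartheta(z/4)^3$.
\end{proof}

\chapter{Arithmetic invariant theory}
We now evaluate the sum in Theorem \ref{thm:all}, proving Theorems \ref{thm:orders} and \ref{thm:main}. Throughout, $\disc(f)>0$ and $d\ne0$. For a lattice or algebra $X$ we write $X_p=X\otimes\Z_p$.

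\section{Symmetric matrices and ideals}
The characteristic polynomial of $\tau$ is $F(t)=-f(1,-t)/d$. The ring $R$ has basis $1,d\tau,\zeta$, where $\zeta=d\tau^2-c\tau$. Since $\tau\zeta=a-b\tau$, the ideal $R+R\tau$ has basis $1,\tau,\zeta$. By Euler's formula, $\tr(x/(dF'(\tau)))$ is the coefficient of $\zeta$ when $x$ is written in the latter basis. The resulting pairing of the two bases has matrix $\sm{0&0&1\\0&1&0\\1&0&-b}$. We obtain the known formulas (compare \cite{Wo})
\begin{equation}\label{eq:diff}dF'(\tau)\,\fd_R^{-1}=R+R\tau,\qquad[R+R\tau:R]=|d|.\end{equation}

The group $E^\times$ acts on $S$-pairs by $(I,\mu)\mapsto(\xi I,\xi^{-2}\mu)$, and we call its orbits \emph{classes}. Let $h(S)$ be the number of square roots of $\fd_S^{-1}$ in $\Cl_S^+$. Thus $h(S)=|\Cl_S^+[2]|$ if condition (a) holds, and $h(S)=0$ otherwise. The next proposition extends the correspondence of \cite[\S3.5]{LP}. The link between rank one vectors and embeddings of cubic rings goes back to \cite{GGS}.

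\begin{proposition}\label{prop:pairs}
Each $T\in Q_f$ determines an order $S\supseteq R$ and a class of $S$-pairs $(I,\mu)$, with $\den(T)=[S:\fa_S]$ and $\G(T)=\G(I,\mu)$. For a given $S\supseteq R$, every class arises from the same number of matrices, and the total number of matrices is $48h(S)/|\mu_2(E)|$.
\end{proposition}
\begin{proof}
Sending $\tau$ to $T$ makes $\Q^3$ a free $E$-module of rank one. The condition $\den(T)\mid d$ says that $dT$ and $dT^\#=dT^2-cT+b$ are integral, that is, that $R$ preserves $\Z^3$. So $\Z^3$ becomes a fractional $R$-ideal $I$. As $T$ is symmetric, the standard inner product becomes $\tr(\mu xy)$ for a totally positive $\mu$. Put $S=\{x\in E:xI\subseteq I\}$.

We claim that $I$ is invertible over $S$. Since $S$ is saturated in $\operatorname{End}(I)$, each local factor $\overline S$ of $S/pS$ acts faithfully on the corresponding factor $\overline I$ of $I/pI$. The two have the same dimension, and the action is self-adjoint for a nondegenerate form. If $\overline S$ has a unique minimal ideal, then a vector not killed by that ideal generates $\overline I$. Otherwise, since $\dim\overline S\le3$, we have $\overline S=\F_p\oplus\mathfrak n$ with $\dim\mathfrak n=2$ and $\mathfrak n^2=0$. Then $\mathfrak n\overline I$ is totally isotropic, hence a line. The self-adjoint operators with image in a given line form a one-dimensional space, which contradicts faithfulness. The claim follows by Nakayama's lemma.

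The trace dual of $I$ is thus $\fd_S^{-1}I^{-1}$. It is also $\mu I$, so $(I,\mu)$ is an $S$-pair. As $I$ is locally principal, $\Lambda_T=\fa_SI$. This gives the two equalities.

Conversely, an $S$-pair is a positive definite unimodular lattice of rank three, and so has exactly $48$ ordered orthonormal bases. The matrices with order $S$ correspond to the $E^\times$-orbits of $S$-pairs equipped with such a basis, and this action is free. Each class therefore gives $48/|\mu_2(S)|$ matrices.

Write $|\mu_2(E)|=2^r$. The totally positive subgroup $E_{>0}^\times$ has index $8$ and acts freely on $S$-pairs. Over each of the $h(S)$ narrow ideal classes, its orbits form a torsor under $S_{>0}^\times/(S_{>0}^\times)^2$, which has order $2^{3-r}$. The total is $48\cdot2^{3-r}h(S)/8$.
\end{proof}

\section{Gauss sums over finite rings}
An additive character of a finite ring is \emph{primitive} if it is nontrivial on every nonzero ideal. Let $e_p$ be the restriction of $e$ to $\Q_p/\Z_p\subset\Q/\Z$. For an $S$-pair $(I,\mu)$, choose generators $\xi_p$ of the ideals $I_p$. Then $\mu\xi_p^2$ generates $(\fd_S^{-1})_p$. So for each maximal ideal $\fm\supseteq\fa_S$ above $p$, the character $\psi_\fm(x)=e_p(\tr(\mu\xi_p^2\tau x))$ of $B_\fm=(S/\fa_S)_\fm$ is primitive. The Chinese remainder theorem gives
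\begin{equation}\label{eq:product}\G(I,\mu)=\prod_{\fm\supseteq\fa_S}\frac1{|B_\fm|}\sum_{x\in B_\fm}\psi_\fm(x^2).\end{equation}

The next lemma is standard in odd characteristic (see \cite{Sz}), but we also need it at $2$.

\begin{lemma}\label{lem:twist}
Let $B$ be a finite local ring of length $\ell$, with residue field $k$ and a primitive character $\psi$. Let $u=1+4\alpha$ be a unit. Put $\epsilon=1$ if $X^2-X-\alpha$ splits over $k$, and $\epsilon=-1$ otherwise. Then
\[\sum_{x\in B}\psi(ux^2)=\epsilon^\ell\sum_{x\in B}\psi(x^2).\]
\end{lemma}
\begin{proof}
Let $\fm$ be the maximal ideal. The annihilator $\fj^\perp$ of an ideal $\fj$ is its orthogonal complement for $\psi(xy)$, so their lengths add up to $\ell$. Choose $\fj$ maximal subject to $\fj^2=0$, and put $Y=\fj^\perp/\fj$. The length of $Y$ has the parity of $\ell$. By maximality, $y^2\ne0$ for every nonzero $y\in Y$.

If $\fm^nY=0$ with $n\geq2$, then $(\fm^{n-1}\fj^\perp)^2\subseteq\fj\fj^\perp=0$, so $\fm^{n-1}Y=0$. Thus $Y$ is a $k$-vector space, and squaring is an anisotropic quadratic form $Y\to\fm^\perp\simeq k$.

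Averaging over translations by $\fj$ restricts both sums to those $x$ with $2x\in\fj^\perp$. If $k$ has odd characteristic, the left side becomes $|\fj|\sum_{y\in Y}\psi(uy^2)$. After diagonalizing, the sum over $Y$ is a product of $\dim Y$ Gauss sums over $k$, and the presence of $u$ multiplies each by $\epsilon$.

Suppose $k$ has characteristic $2$. If $Y=0$, then $(2x)^2=0$ for each remaining $x$, and the two sums agree term by term. Otherwise squaring is an additive injection $Y\to\fm^\perp$, hence a bijection, and $\ell$ is odd. Choose $y\in\fj^\perp$ with $\psi(ty^2)=(-1)^{\tr t}$ for all $t\in k$, the trace being taken to $\F_2$. For a remaining $x$, write $2x\equiv ty\pmod\fj$. Replacing $x$ by $x+sy$ preserves $t\in k$ and multiplies the term of either sum by
\[(-1)^{\tr(st+s^2)}=(-1)^{\tr(s(t+1))}.\]
So we may restrict further to $t=1$. There $\psi(ux^2)=\psi(x^2)\psi(\alpha y^2)=\epsilon\psi(x^2)$.
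\end{proof}

Let $\chi_4$ be the nontrivial Dirichlet character modulo $4$. If $|B|$ is odd, the sum in the lemma has absolute value $|B|^{1/2}$. Taking $u=-1$ then gives
\begin{equation}\label{eq:square}\Big(\sum_{x\in B}\psi(x^2)\Big)^2=\chi_4(|B|)\,|B|.\end{equation}

\section{The prime $2$}
Fix an $S$-pair $(I,\mu)$, and let $O$ be the maximal order of $E_2$. Let $V$ be the quotient of $(O/4O)^\times$ by its squares. It has order $8$, since $x^2\equiv1\pmod4$ is equivalent to $x\equiv1\pmod2$. A unit is trivial in $V$ exactly when its square root generates an unramified extension of every factor of $E_2$. By local class field theory, the product of the Hilbert symbols at the places above $2$ is therefore a nondegenerate pairing on $V$.

For $u\in S_2^\times$ put
\[\Sigma(u)=\sum_{x\in I_2/2I_2}i^{\tr(\mu ux^2)}.\]
This depends only on $u$ modulo $(1+4S_2)(S_2^\times)^2$. An orthonormal basis shows that $\Sigma(1)=(1+i)^3=-2+2i$.

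\begin{lemma}\label{lem:two}
Suppose $\Sigma(u)=\Sigma(1)$. If $S_2=O$, or if $u$ is trivial in $V$, then $u\in(1+4S_2)(S_2^\times)^2$.
\end{lemma}
\begin{proof}
First let $S_2=O$, and rescale so that $I_2=O$. Then $\Sigma$ is a function on $V$. Its values are Gaussian integers, and they have norm $8$ because the forms are unimodular. So they lie in $\{\pm2\pm2i\}$.

If $x\notin2O$, then $x^2/4$ has valuation at most $-2$ at some place, so $i^{\tr(\mu u'x^2)}$ has mean zero over $u'\in O^\times$. Hence $\Sigma$ has mean $1$ on $V$, and exactly two of its eight values have real part $-2$. These are $\Sigma(1)=-2+2i$ and $\Sigma(-1)=-2-2i$. The value $\Sigma(1)$ is thus taken only once.

Now suppose that $S_2\ne O$ and that $u$ is trivial in $V$. Rescale by $E_2^\times$ so that $\fb=\mu\fd_O$ is a squarefree integral ideal. A sum of three squares of $2$-adic integers, not all even, is not divisible by $4$. Hence $I_2=\{x\in E_2:\tr(\mu x^2)\in\Z_2\}$. It follows that $O\subseteq I_2$, and by duality $I_2\subseteq\fb^{-1}$ and $|O/\fb|=[I_2:O]^2$.

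This number divides $8$, and $I_2\ne O$, so $O/\fb$ is $\F_4$ or $\F_2\times\F_2$. Since $\fb I_2\subseteq O\subseteq I_2$, the order $S_2$ contains $\Z_2+\fb$. The latter has index $2$ in $O$, so $S_2=\Z_2+\fb$.

Write $u=(1+4\alpha)y^2$ with $\alpha\in O$ and $y\in O^\times$. Both $y^2$ and $y^3$ lie in $S_2^\times$, so $y$ does too, and we may assume $u=1+4\alpha$. The element $2\alpha\in S_2$ acts on an orthonormal basis of $I_2$ by an integral symmetric matrix $(\beta_{jk})$, and
\[\Sigma(u)=\prod_{j=1}^3(1+i^{1+2\beta_{jj}}).\]
This equals $(1+i)^3$ only if all the $\beta_{jj}$ are even. So $\tr(\mu\alpha x^2)\in\Z_2$ for all $x\in I_2$.

Fix $x\in I_2\setminus O$. The group $\{\alpha'\in O:\tr(\mu\alpha'x^2)\in\Z_2\}$ contains $S_2$ and $\alpha$. It is not all of $O$, because $\fb$ is squarefree and so $\fb x^2\not\subseteq O$. It therefore equals $S_2$, and $\alpha\in S_2$.
\end{proof}

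\section{The general case}
\begin{proof}[Proof of Theorem \ref{thm:orders}]
Group the terms of Theorem \ref{thm:all} by the order $S$ of Proposition \ref{prop:pairs}. Exactly the orders satisfying (a) and (b) occur. Fix such an $S$, and an $S$-pair $(I,\mu)$. It suffices to show that the mean of $\G$ over the classes of $S$-pairs is $\G_S$ if (c) holds, and zero otherwise.

Let $A$ be the group of pairs $(\fc,\lambda)$ with $\lambda$ totally positive and $\lambda\fc^2=S$, modulo the action of $E^\times$. It acts simply transitively on the classes of $S$-pairs. If $\xi$ generates $\fc_2$, then $u=\lambda\xi^2$ lies in $S_2^\times$. Moreover $\Sigma(u)=\Sigma(1)$, because $(I\fc,\mu\lambda)$ also has an orthonormal basis.

Let $A^0$ be the kernel of the resulting homomorphism $A\to V$. It consists of the pairs for which $E(\sqrt\lambda)/E$ is unramified. If $S_2=O$, then $A^0=A$ by Lemma \ref{lem:two}. In general $[A:A^0]\le2$, by the argument that underlies the Armitage--Fr\"ohlich theorem (see \cite{DV}). Namely, each $\lambda$ is totally positive and has even valuation at every finite place. So by Hilbert reciprocity the image of $A$ is totally isotropic in the three-dimensional space $V$.

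Let $S'$ be a totally real \'etale quadratic $S$-algebra. Write $S'\otimes\Q=E\oplus E\sqrt\lambda$, and write the elements of $S'$ of relative trace zero as $\fc\sqrt\lambda$. For each $p$ we have $S'_p=S_p[X]/(X^2-X-\alpha_p)$ with $1+4\alpha_p$ a unit. Its trace zero part is generated by $2X-1$, so $\fc_p$ has a generator $\xi$ with $\lambda\xi^2=1+4\alpha_p$. Thus $(\fc,\lambda)\in A^0$, and \eqref{eq:product} and Lemma \ref{lem:twist} give
\begin{equation}\label{eq:twist}\G(I\fc,\mu\lambda)=(S'/\fa_S)\,\G(I,\mu).\end{equation}

Every $(\fc,\lambda)\in A^0$ arises in this way. Indeed, by Lemma \ref{lem:two} there is a generator $\xi$ of $\fc_2$ with $\lambda\xi^2\in1+4S_2$. Take for $S'$ the order with completions $S_2[(1+\xi\sqrt\lambda)/2]$ at $2$ and $S_p\oplus\fc_p\sqrt\lambda$ at odd $p$.

Equation \eqref{eq:twist} holds for every $S$-pair. If (c) fails, it shows that the mean of $\G$ equals its own negative. If (c) holds, it shows that $\G$ is constant on each $A^0$-orbit. There are one or two orbits, of equal size, so the mean is $\G_S$.
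\end{proof}

\section{The case of a maximal order}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The only order in Theorem \ref{thm:orders} is $S=R$. This gives part (1), so assume (a). Here $\fa_R=(R+R\tau)^{-1}$. By \eqref{eq:diff}, this ideal has norm $|d|$ and lies in the ordinary ideal class of $\fd_R$, which is a square. Thus (b) holds. So does (c), because each $(S'/\,\cdot\,)$ is a quadratic character of the ordinary class group, by Artin reciprocity. It remains to prove that $d\,\G(I,\mu)^2=w(f)^2$.

Write $d=2^kd'$ with $d'$ odd, and let $g$ be the product of the factors above $2$ in \eqref{eq:product}. By \eqref{eq:square},
\[d\,\G(I,\mu)^2=2^k\chi_4(d')g^2.\]
If $k=0$, then $g=1$. If $k=1$, then $g$ is a Gauss sum over $\F_2$, which vanishes.

Suppose $k\ge2$. The characteristic polynomial of $d\tau$ is $t^3-ct^2+bdt-ad^2$. If $c$ were even, $d\tau/2$ would be an algebraic integer outside $R$. So $c$ is odd, and the polynomial has a root $\rho\in\Z_2$ with $\rho\equiv c\pmod{2^k}$. Accordingly $R_2=\Z_2\times O_K$, with $K$ a quadratic \'etale $\Q_2$-algebra, and $\tau$ has first component $\rho/d$. The first factor accounts for all of $(R/\fa_R)_2$, which has order $2^k$.

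Rescale so that $I_2=R_2$, and let $m\in\Z_2^\times$ be the first component of $\mu$. Then $g=2^{-k}\sum_{x\bmod2^k}e_2(mcx^2/d)$. For odd $n$ one has the classical evaluation $\sum_{x\bmod2^k}e(nx^2/2^k)=\pm2^{k/2}(1+i^n)$. It gives
\[d\,\G(I,\mu)^2=2i\,\chi_4(c)\chi_4(m)=(1+\chi_4(m)i^c)^2.\]

Finally we show that $\chi_4(m)=\eta$. Factor $\Sigma(1)=(1+i^m)\Sigma_K$, so that $\Sigma((1,-1))=(1+i^m)\overline{\Sigma_K}$. Since $\Sigma(1)=(1+i)^3$, we have $\Sigma_K=2i$ if $\chi_4(m)=1$, and $\Sigma_K=-2$ otherwise. So $\chi_4(m)=-1$ exactly when $\Sigma((1,-1))=\Sigma(1)$. By Lemma \ref{lem:two}, this says that $K(\sqrt{-1})/K$ is unramified. That holds exactly for $K=\Q_2(\sqrt{-1})$ and $K=\Q_2(\sqrt3)$, which are the cases with $\disc(f)\equiv4\pmod8$.
\end{proof}

\section{Table of examples}\label{sec:table}
Each row lists an element $T\in Q_f$ with $\den(T)=d$.
\begin{center}
\renewcommand{\arraystretch}{2}
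\begin{tabular}{|c|c|c|c|c|}\hline
$(a,b,c,d)$&$\disc(f)$&$dT$&$x^t(dT)x\bmod d$&$\sqrt d\,\G(T)$\\\hline
$(2,-7,3,4)$&$961$&$\sm{-1&2&2\\2&4&4\\2&4&0}$&$-x_1^2$&$1-i$\\\hline
$(1,-4,1,4)$&$316$&$\sm{3&3&1\\3&-1&1\\1&1&-1}$&$-(x_1+x_2+x_3)^2$&$1-i$\\\hline
$(4,-2,-9,5)$&$4\cdot1957$&$\sm{2&2&2\\2&-8&2\\2&2&-3}$&$2(x_1+x_2+x_3)^2$&$-1$\\\hline
$(4,-2,-9,5)$&$4\cdot1957$&$\sm{1&4&2\\4&-4&-2\\2&-2&-6}$&$(x_1-x_2+2x_3)^2$&$1$\\\hline
\end{tabular}
\end{center}

The first two rings are maximal, and illustrate $w(f)$ for $\eta=1$ and $\eta=-1$. The first is not monogenic, since $2$ splits completely in it.

For the last form, $R$ has index $2$ in the maximal order $S=\Z[2/\tau]$, of discriminant $1957=19\cdot103$. Both matrices have $2T^{-1}$ integral, so both have order $S$. Their Gauss sums differ, so (c) fails for $S$, and $\fa_S$ is not a square in the class group. By \eqref{eq:diff}, $\fd_R^{-1}S$ lies in the class of $\fa_S^{-1}$, so (a) fails for $R$. Hence $a_{\Theta_{G_2}}(f)=0$, although $d\equiv1\pmod4$ and both matrices give balanced pairs for $R$.

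\chapter{The constant terms of the minimal modular form}\label{ch:const}
It remains to prove Theorem \ref{thm:F4}. We identify the constant terms along $N$ and $U_Q$ with theta series, and then compare them. Two classical results are used.
\begin{enumerate}
\item[(A)] The group $\Gamma_1(4)$ is generated by $\sm{1&1\\0&1}$ and $\sm{1&0\\4&1}$. Its modular forms of weight one are the multiples of $\vartheta^2$.
\item[(B)] A holomorphic Siegel modular form of degree $n$ and weight $r/2$, with $r$ an integer and $0\le r<n$, for a congruence subgroup and a multiplier system, has Fourier expansion supported on matrices of rank at most $r$ (Resnikoff \cite{Re}, Freitag \cite{Fr}).
\end{enumerate}

\section{The differential equation}
Let $MU$ be $P$ or $Q$, and let $\mathfrak u$ be the complexified Lie algebra of $U$. Then $\fp=\fp_M\oplus\fp_U$, where $\fp_M$ is the part in the complexified Lie algebra of $M$, and $\fp_U=\{X-\iota X:X\in\mathfrak u\}$.

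\begin{lemma}\label{lem:holo}
Let $\varphi=\varphi_1\e_1+\varphi_2\e_2$ be a $\widetilde K$-equivariant solution of \eqref{eq:schmid} which is left invariant under $U(\R)$. Let $C\subseteq\widetilde K\cap\widetilde M(\R)$ be a subgroup for which $\e_1,\e_2$ are eigenvectors. Let $Y\subseteq W'$ be a $C$-submodule such that $\e_2\otimes Y\subseteq\fp_U$ and $Y\otimes\V_2$ has no nonzero invariant functional. Then $\e_1\otimes Y$ annihilates $\varphi_1$ at every point of $\widetilde M(\R)$.
\end{lemma}
\begin{proof}
Take $w\in Y$ and $m\in\widetilde M(\R)$, and write $\e_2\otimes w=X-\iota X$ with $X\in\mathfrak u$. Left invariance gives $(X\varphi)(m)=0$. By equivariance,
\[((X-\iota X)\varphi)(m)=(X+\iota X)\cdot\varphi(m),\]
where on the right $\mathfrak k$ acts on $\V_2$. The $\e_2$-coordinate of the right side is a $C$-invariant functional evaluated at $w\otimes\varphi(m)$, so it vanishes. Now apply \eqref{eq:schmid}.
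\end{proof}

\section{The constant term along $N$}
In integral weight, the holomorphy in the next proof is part of \cite[Theorem 1.2.1]{P1}.

\begin{proposition}\label{prop:N}
Part (1) of Theorem \ref{thm:F4} holds with $c_\pm$ replaced by functions $c_\pm(\nu)$ of the similitude.
\end{proposition}
\begin{proof}
Take $C=\widetilde K\cap\widetilde{\Sp}_6(\R)$, a double cover of $\mathrm U(3)$, and put $\chi(k)=j(k,i)$. Let $\fp^-\subset\fp_H$ be the space of antiholomorphic tangent vectors at $i$. As a $C$-module it is $\sigma=\mathrm{Sym}^2\rho$, where $\rho$ is the standard representation with $\det\rho=\chi$. Since $W$ is the primitive part of $\wedge^3(\rho\oplus\rho^\vee)$, we have
\[\fp_H\simeq1\oplus\sigma\oplus\sigma^\vee,\qquad\fp_N\simeq1\oplus\chi\oplus\chi^{-1}\oplus\chi^{-1}\sigma\oplus\chi\sigma^\vee.\]

The vectors $\x,\y$ have types $\chi^{1/2},\chi^{-1/2}$. In $\fp=\V_2\otimes W'$, the type $\sigma$ occurs once and $\chi\sigma$ does not occur. So $\fp^-=\x\otimes Y$ with $Y\simeq\chi^{-1/2}\sigma$. Then $\y\otimes Y$ has type $\chi^{-1}\sigma$ and lies in $\fp_N$. By Lemma \ref{lem:holo}, $\fp^-$ kills the $\x$-coordinate of $\Theta_N$ on $\widetilde H^+$. Symmetrically, its complex conjugate $\fp^+$ kills the $\y$-coordinate.

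On each level set of $\nu$, the two coordinates of $\Theta_N(h)$ are therefore
\[j_{1/2}(h,i)^{-1}F_+(h\cdot i)\quad\text{and}\quad\overline{j_{1/2}(h,i)^{-1}F_-(h\cdot i)},\]
with $F_\pm$ holomorphic Siegel modular forms of weight $\frac12$ for $\Gamma\cap\widetilde{\Sp}_6(\R)$.

Let $F$ be either one. By the description of $\Gamma$, we have $F(4Z)=\sum b(X)e(\tr(XZ))$, summed over half-integral $X\ge0$, and $b$ is invariant under $\SL_3(\Z)$. By (B), only $X=0$ and $X=nxx^t$ occur, with $n\geq1$ an integer and $x\in\Z^3$ primitive. The coefficient $b(nxx^t)=b_n$ does not depend on $x$. The series
\[b(0)+\sum_{n\ge1}b_ne(nz)=\lim_{t\to\infty}F(4\operatorname{diag}(z,it,it))\]
has as its square a modular form of weight one for $\Gamma_1(4)$. By (A), the series is $b(0)\vartheta(z)$. Hence $F=b(0)\theta$.
\end{proof}

\section{The constant term along $U_Q$}
Fix $\Theta\in\M$ and $\gamma\in\widetilde{\Sp}_6(\Z)$, and put $\Theta'(g)=\Theta(\gamma^{-1}g)$. Let $\Theta'_{U_Q}$ be its constant term, the average over the quotient of $U_Q(\R)$ by any lattice that fixes $\Theta'$.

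\begin{proposition}\label{prop:Q}
There are $v_1,v_2\in\V_2$ such that, for all $z=u+is$ in the upper half plane,
\[\Theta'_{U_Q}(x_{\alpha_1}(u)t_s)=s^{1/4}\big(\vartheta(z)v_1+\overline{\vartheta(z)}v_2\big).\]
\end{proposition}
\begin{proof}
Let $C$ be the inverse image of $\SO(2)$ in the $\widetilde{\SL}_2(\R)$ of the long root $\alpha_1$, which is the metaplectic group. Let $\chi$ be the character $\sm{a&b\\c&d}\mapsto ci+d$ of $\SO(2)$. Under this $\SL_2$, the Lie algebra of $F_4$ is the sum of $\mathfrak{sl}_2$ and copies of the standard and trivial representations. No standard representation occurs in the Lie algebra of $L$. So the extreme weights in $\fp$ are $\chi^{\pm2}$, each occurring once, and the weight spaces of $\chi^{\pm1}$ in $\fp$ lie in $\fp_{U_Q}$.

As $\V_2$ is genuine and $\mathfrak{sl}(\V_2)\subset\mathfrak k$, it has a basis $\e_1,\e_2$ of weights $\chi^{1/2},\chi^{-1/2}$. Hence $W'$ contains a line $Y$ of weight $\chi^{3/2}$. The line $\e_1\otimes Y$ is the antiholomorphic tangent line for $\SL_2$, and $\e_2\otimes Y\subseteq\fp_{U_Q}$. Apply Lemma \ref{lem:holo} to $Y$, and symmetrically to the line of weight $\chi^{-3/2}$. We find
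\[\Theta'_{U_Q}(x_{\alpha_1}(u)t_s)=s^{1/4}\big(F_1(z)\e_1+\overline{F_2(z)}\e_2\big)\]
with $F_1,F_2$ holomorphic. By Lemma \ref{lem:level}, their squares transform with weight one under the generators of $\Gamma_1(4)$. Moderate growth makes the squares holomorphic at the cusps. The proposition follows from (A).
\end{proof}

\section{Comparison of the constant terms}
\begin{proof}[Proof of Theorem \ref{thm:F4}]
Let $\omega\in W(\Z)$ be primitive of rank one, with $\phi^2=p_\omega$. By Lemma \ref{lem:rank1}, we can choose $\gamma\in\widetilde{\Sp}_6(\Z)$ with $\omega=\gamma^{-1}\omega_0$ and $\phi(Z)=j_{1/2}(\gamma,Z)$. We compute $\Theta'_{U_Q}$ a second time, from the expansion in Theorem \ref{thm:LP}.

Averaging over $N\cap U_Q$ leaves $\Theta_N$ and the terms of index $n\omega$, for nonzero $n\in\Z$. If $\xi^2=n$, the cocycle relation gives $\mathbf W_{\xi\phi}(\gamma^{-1}g)=\mathbf W_\xi(g)$. By \eqref{eq:whit}, these terms are left invariant on $\widetilde H^+$ under the Siegel unipotent radical. Next, with $Z=\gamma^{-1}h\cdot i$, we have
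\[\theta^*(\gamma^{-1}h)=j_{1/2}(h,i)^{-1}\phi(Z)\theta(Z).\]
The average of this over the Siegel unipotent radical is $j_{1/2}(h,i)^{-1}\kappa(\phi)$. Put $q=e(u+is)$. Then \eqref{eq:ts}, \eqref{eq:whit} and Proposition \ref{prop:N} give
\begin{align*}
2is^{-1/4}\,\Theta'_{U_Q}(x_{\alpha_1}(u)t_s)={}&c_+(\sqrt s)\kappa(\phi)\x-c_-(\sqrt s)\overline{\kappa(\phi)}\y\\
&+\sum_{n\ge1}\frac{a_\Theta(\sqrt n\,\phi)}{\sqrt n}\,\overline q^{\,n}(\x-\y)-i\sum_{n\ge1}\frac{a_\Theta(i\sqrt n\,\phi)}{\sqrt n}\,q^n(\x+\y).
\end{align*}

Compare this with Proposition \ref{prop:Q}, recalling that $\vartheta=1+2\sum_{m\ge1}q^{m^2}$. First, the term independent of $u$ is also independent of $s$. Taking $\gamma=1$, where $\kappa(\phi)=1$, shows that $c_+$ and $c_-$ are constant. This proves (1).

Second, $a_\Theta(\sqrt n\,\phi)=0$ unless $n$ is a square, and $a_\Theta(m\phi)=m\,a_\Theta(\phi)$ for integers $m\ge1$.

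Third, twice the constant term is the sum of the coefficients of $q$ and $\overline q$. In coordinates this reads
\[2c_+\kappa(\phi)=a_\Theta(\phi)-ia_\Theta(i\phi),\qquad2c_-\overline{\kappa(\phi)}=a_\Theta(\phi)+ia_\Theta(i\phi).\]
Adding gives $a_\Theta(\phi)=c_+\kappa(\phi)+c_-\overline{\kappa(\phi)}$. Since $\kappa(m\phi)=m\kappa(\phi)$, this proves (2).

It remains to see that every pair $(c_+,c_-)$ occurs. The rational elements $h_{\alpha_1}(-1)$ and $h_{\alpha_2}(-1)$ normalize $K^*$. At odd primes this is clear. At $2$, the group $K'_R(4)$ is generated by groups $x_\alpha(\Z_2)$, $x_\alpha(4\Z_2)$ and $\widetilde h_{\alpha_j}(1+4\Z_2)$, and each is normalized because $(-1,1+4\Z_2)_2=1$. By automorphy, $\M$ is therefore stable under left translation by $\widetilde h_{\alpha_1}(-1)$ and $\widetilde h_{\alpha_2}(-1)$ in $\widetilde F_4$.

These two operators anticommute, since the commutator of the two elements is the real Hilbert symbol $(-1,-1)=-1$ \cite[\S2.4]{LP}. They preserve the subspace where $\Theta_N=0$, which is the kernel of $\Theta\mapsto(c_+,c_-)$. The quotient by this subspace is nonzero, because $c_++c_-=a_\Theta(1)$ is nonzero for some $\Theta$. A nonzero space with two anticommuting invertible operators has dimension at least two. So the map $\M\to\C^2$ is onto.
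\end{proof}

\end{document}
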